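\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title{Random lattice discs are knotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\sm{\setminus}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We prove Kesten's pattern theorem for self-avoiding discs made of plaquettes of $\Z^d$, $d\ge3$. It follows that, for every smooth $2$-knot $K$, all but an exponentially small proportion of the discs of area $n$ in $\Z^4$ contain linearly many local knots of type $K$. This is the Frisch--Wasserman--Delbr\"uck conjecture for discs in dimension four. We also obtain a ratio limit theorem for the number of discs. Closed surfaces are not covered.
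\end{abstract}

\maketitle

\section{Introduction}

Frisch and Wasserman \cite{FW61} and Delbr\"uck \cite{De62} conjectured that a long random polymer is almost certainly knotted. For self-avoiding walks and polygons in $\Z^3$ this was proved in \cite{SW88,Pi89}. The reason is Kesten's pattern theorem \cite{Ke63}: a typical long self-avoiding walk contains many copies of every admissible local configuration, and one such configuration is a small trefoil.

In four dimensions the objects that knot are surfaces, and the lattice counterpart of a self-avoiding walk is a self-avoiding disc. Self-avoiding surfaces have been counted since the 1980s (see \cite{DFJ83,JW89} and, for recent bounds, \cite{KP25}). To our knowledge, neither a pattern theorem nor generic knotting has been proved for unconfined lattice surfaces of prescribed topology. The closest results concern surfaces in tubes of fixed width \cite{SSW12,ASSW15}, ribbons of width one \cite{JOSTW96}, and lattice trees and animals \cite{Ma99}. The general theorem of Madras \cite{Ma99} assumes that a pattern can be inserted near any point of a cluster. This assumption is the difficulty for discs. Many sheets may pass through a small region, and cutting them creates holes and pinched vertices.

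In this paper we solve the problem for discs. Fix $d\ge3$. A \emph{plaquette} is a closed unit square with vertices in $\Z^d$. A \emph{disc} is a finite set $D$ of plaquettes whose union is homeomorphic to the closed $2$-disc. Its \emph{area} is the number $|D|$ of its plaquettes, and its \emph{perimeter} is the number of its boundary edges. We count discs up to translation and write $s_n$ for the number of discs of area $n$.

Let $e_1,\dots,e_d$ be the standard basis. A \emph{plug} is a disc whose intersection with the half-space $\{x_1\le0\}$ is the edge $[0,e_2]$. A \emph{pattern} is a pair $(G,Q)$, where $G$ is a plug and $Q\subset\Z^d\cap\{x_1\ge1\}$ is a finite set containing a vertex of $G$. Thus a pattern is anything that can be seen, through a window $Q$, in a disc with a protruding edge. A \emph{motion} is an orientation-preserving isometry of $\Z^d$. The pattern \emph{occurs} in a set $W$ of plaquettes at the motion $\sigma$ if $W$ and $\sigma G$ have the same plaquettes with a vertex in $\sigma Q$.

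\begin{thm}\label{thm:main}
For every $d\ge3$ and every pattern there is $\alpha>0$ such that, for all large $n$, at most $e^{-\alpha n}s_n$ discs of area $n$ have fewer than $\alpha n$ occurrences of the pattern.
\end{thm}

A disc, like an arc, can be untied by moving its boundary. Following \cite{SW88}, we therefore define knotting by ball pairs. Let $K$ be a $2$-knot. We say that a disc $D$ in $\Z^4$ \emph{has the local knot $K$} in a box $\Lambda\subset\R^4$ if $D\cap\Lambda$ is a properly embedded disc, its boundary bounds a flat unit square in a face of $\Lambda$, and its union with this square is a sphere of type $K$.

\begin{cor}\label{cor:knots}
For every smooth $2$-knot $K$ there is $\alpha>0$ such that, for all large $n$, a uniformly random disc of area $n$ in $\Z^4$ has the local knot $K$ in at least $\alpha n$ disjoint boxes, with probability at least $1-e^{-\alpha n}$.
\end{cor}

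\begin{cor}\label{cor:ratio}
For every $d\ge3$, the ratio $s_{n+1}/s_n$ converges as $n\to\infty$.
\end{cor}

\begin{remark}
Corollary~\ref{cor:knots} is the analogue of the knotting theorem for walks. We do not prove the analogue for polygons, namely that closed $2$-spheres in $\Z^4$ are generically knotted. Our argument uses the free boundary in an essential way.
\end{remark}

Section~\ref{sec:idea} explains the method, states three propositions, and derives Theorem~\ref{thm:main} from them. The propositions are proved in Sections~\ref{sec:count}--\ref{sec:surgery}, and the corollaries in Section~\ref{sec:cor}.

Distances are measured in the $\ell^1$-norm $\|\cdot\|$, and $B(x,t)$ is the closed ball. Two plaquettes are \emph{adjacent} if they share an edge. For sets of plaquettes, the words \emph{connected} and \emph{component} refer to adjacency. A plaquette of a disc is \emph{outer} if it has an edge on the boundary. We use without comment that two discs which meet exactly in a common boundary edge form a disc.

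\section{The idea of the proof of Theorem~\ref{thm:main}}\label{sec:idea}

The final count plays an insertion of bounded cost against an exponential upper bound, as in \cite{Ke63,Ma99} and, for link types, \cite{Mal19}. However, we do not insert the pattern into the given disc. We first cut the disc into a small number of large discs, which costs almost no entropy. Then we allow these pieces to overlap, so that each can be modified without regard to the others. At many points, a piece is close in space only to a bounded part of itself, and at most of these points we can make room by a bounded surgery.

\begin{definition}[Assemblies]
An \emph{assembly} is a finite multiset of discs, called its \emph{members}, whose union is a connected subset of $\R^d$. The members may overlap arbitrarily. The \emph{area} of an assembly is the sum of the areas of its members. Assemblies are counted up to translation.
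\end{definition}

\begin{definition}[Sites]
A vertex $x$ of a disc $X$ is an \emph{$(r,R)$-site} of $X$ if there are connected sets $P\subset P^+\subset X$ with $|P^+|\le R$ such that
\begin{itemize}
\item $P$ contains an outer plaquette of $X$ with vertex $x$;
\item $P$ contains every plaquette of $X$ with a vertex in $B(x,r)$;
\item $P^+$ contains every plaquette of $X$ that shares a vertex with $P$.
\end{itemize}
The site is \emph{$H$-good} if these sets can be chosen so that at most two components of $X\sm P^+$ have more than $H$ plaquettes.
\end{definition}

Note that $P^+$ lies in $B(x,R+1)$. Hence being an $(r,R)$-site, with given $P$ and $P^+$, depends only on the plaquettes in $B(x,r+R+3)$.

\begin{definition}[Ports]
A motion $\sigma$ is an \emph{$M$-port} of a disc $X$ if $\sigma[0,e_2]$ is a boundary edge of $X$, and $X$ has no vertex $\sigma(y)$ with $y_1\ge1$ and $\|y\|\le M$. In this case $X\cup\sigma G$ is a disc for every plug $G$ lying in $B(0,M)$.
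\end{definition}

\begin{definition}[Monotone ribbons]
Write $(p,i)$ for the edge $[p,p+e_i]$. A \emph{monotone ribbon} is built from an initial edge by repeating the following step. If the current edge is $(p,i)$, choose $j\ne i$, add the plaquette with vertices $p$, $p+e_i$, $p+e_j$, $p+e_i+e_j$, and take either $(p+e_j,i)$ or $(p+e_i,j)$ as the new current edge.
\end{definition}

Before each step, $p+e_i$ is the only vertex with the largest sum of coordinates. So the other two vertices added in the step are new, and a monotone ribbon is a disc.

\begin{prop}\label{prop:count}
The following assertions hold.
\begin{itemize}
\item[\rm(i)] The limit $\beta=\lim s_n^{1/n}$ exists, and $2d-2\le\beta<\infty$.
\item[\rm(ii)] There is $\eta>0$ such that, for large $n$, at most $(2d-\frac52)^n$ discs of area $n$ have perimeter less than $\eta n$.
\item[\rm(iii)] For every $\gamma>\beta$ there is $\varepsilon>0$ such that, for large $m$, at most $\gamma^m$ assemblies have area at most $m$ and at most $\varepsilon m$ members.
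\end{itemize}
\end{prop}

\begin{prop}\label{prop:sites}
Let $r\ge1$ and $\eta>0$.
\begin{itemize}
\item[\rm(i)] For each $n$ in an infinite set, let $\cF_n$ be a nonempty family of discs of area $n$ and perimeter at least $\eta n$. Then there are $R$, $\theta_0>0$, and a subsequence of these $n$ with the following property. For every $\varepsilon>0$ and all large $n$ in the subsequence, at least $\theta_0|\cF_n|$ discs of $\cF_n$ can be partitioned into at most $\varepsilon n$ discs so that at least $\theta_0n$ lattice points are $(r,R)$-sites of some piece.
\item[\rm(ii)] Among any $(r,R)$-sites of a disc $X$ at pairwise distances greater than $2R+2$, at most $4R|X|/H$ fail to be $H$-good.
\end{itemize}
\end{prop}

It is essential that $R$ and $\theta_0$ do not depend on $\varepsilon$.

\begin{prop}\label{prop:surgery}
For every integer $M\ge1$ there is $r$ with the following property. Let $x$ be an $H$-good $(r,R)$-site of a disc $X$, and put $\rho=R(1+4H)+r+1$. Then there is a disc $X'$ that differs from $X$ only in plaquettes lying in $B(x,\rho)$ and has an $M$-port $\sigma$ with $\sigma(0)\in B(x,r)$.
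\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The plugs.} Consider monotone ribbons that begin with the step from $(0,2)$ to $(e_1,2)$. They are plugs. Any edge $(q,k)$ for which $q$ has positive coordinates is the last edge of such a ribbon. Indeed, if $k\ne2$, we raise all coordinates but the second to their final values, switch to axis $k$, and then raise the second coordinate. If $k=2$, we reach $(q-e_3,3)$ in the same way and switch to axis $2$.

Take such a ribbon ending at $(q,2)$, where all coordinates of $q$ are large. Replace $G$ by the union of this ribbon and $G+q$, and replace $Q$ by $Q+q$. This does not change the number of occurrences in any disc. So we may assume that all coordinates of all points of $Q$ are at least $2$. Then every plaquette $f$ with a vertex in $Q$ belongs to some plug $G_f$, namely a monotone ribbon. Choose $M$ so that $Q$, $G$, and all the $G_f$ lie in $B(0,M)$, and take $r$ from Proposition~\ref{prop:surgery}.

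\smallskip
\emph{The initial assemblies.} Suppose that the theorem fails. Then, along a sequence of $n$, there are families $\cF_n$ of $s_ne^{-o(n)}$ discs of area $n$, each with $o(n)$ occurrences. By Proposition~\ref{prop:count}(i),(ii), we have $|\cF_n|=\beta^ne^{o(n)}$, and we may assume that all these discs have perimeter at least $\eta n$.

Pass to the subsequence of Proposition~\ref{prop:sites}(i). Let $\varepsilon>0$ be a number to be specified later, and choose one partition for each disc provided by that proposition. This gives a set $\cA_0$ of $\beta^ne^{o(n)}$ assemblies. In each of them we select at least $\theta n$ sites at pairwise distances greater than $2R+2$. Here $\theta\in(0,1)$ depends only on $d$, $R$, and $\theta_0$. Put $H=32R/\theta$.

\smallskip
\emph{The operation.} A \emph{flag} of an assembly is either
\begin{itemize}
\item a pair consisting of a member and one of its plaquettes that also belongs to another member, or
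\item an occurrence of $(G,Q)$ in the union of all members.
\end{itemize}
Each assembly of $\cA_0$ has $o(n)$ flags.

Let $x$ be an $H$-good $(r,R)$-site of a member $X$, and take $X'$ and $\sigma$ from Proposition~\ref{prop:surgery}. If another member contains a plaquette $\sigma f$ with a vertex in $\sigma Q$, replace $X$ by $X'\cup\sigma G_f$. Otherwise replace $X$ by $X'\cup\sigma G$. We call this the \emph{operation at $x$}. In either case the result has a flag near $x$. This flag identifies the modified member, because in the second case no other member has a vertex in $\sigma Q$.

The operation changes only plaquettes lying in $B(x,\rho+M)$. Hence there is a constant $C\ge1$, independent of $\varepsilon$ and $n$, such that
\begin{itemize}
\item an operation adds at most $C$ to the area, creates at most $C$ flags, and destroys at most $C$ sites;
\item a ball of radius $\rho+M$ contains at most $C$ lattice points;
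\item given the result and its distinguished flag, there are at most $C$ possibilities for the previous assembly and the point $x$.
\end{itemize}

\smallskip
\emph{The count.} Fix $0<\delta<\theta/(4C)$ and $\gamma>\beta$. Choose $\varepsilon<\theta/(4C)$ small enough for Proposition~\ref{prop:count}(iii). Let $\cA_{t+1}$ be the set of assemblies obtained by one operation from an assembly of $\cA_t$, and put $T=\lfloor\delta n\rfloor$.

Consider an assembly in $\cA_t$ with $t<T$. Its area is at most $2n$. At most $\theta n/4$ of the selected sites have been destroyed. By Proposition~\ref{prop:sites}(ii), at most $8Rn/H=\theta n/4$ of the others fail to be $H$-good. The connectedness of the union is witnessed by fewer than $\varepsilon n$ vertices shared by pairs of members, and at most $\theta n/4$ sites lie within distance $\rho+M$ of these vertices. So there are at least $\theta n/4$ sites at which the operation is defined and yields an assembly.

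On the other hand, for large $n$ each assembly of $\cA_{t+1}$ has at most $2C\delta n$ flags. Double counting gives
$$
|\cA_{t+1}|\ \ge\ \frac{\theta}{8C^2\delta}\,|\cA_t|.
$$
Every assembly of $\cA_T$ has area at most $(1+C\delta)n$ and at most $\varepsilon n$ members. By Proposition~\ref{prop:count}(iii), taking $n$-th roots and letting $n\to\infty$, we obtain
$$
\beta\left(\frac{\theta}{8C^2\delta}\right)^{\delta}\ \le\ \gamma^{1+C\delta}.
$$
The numbers $\theta$, $C$, and $\delta$ do not depend on $\gamma$. Letting $\gamma\to\beta$ gives $\theta/(8C^2\delta)\le\beta^C$, which is false for small $\delta$.
\end{proof}

\section{Proof of Proposition~\ref{prop:count}}\label{sec:count}

\subsection{Auxiliary lemmas on subdiscs}

Given a disc $D$, attach an abstract $2$-cell $\infty$ along its boundary to obtain a sphere. Let $D^*$ be the dual graph of this cell decomposition. Its vertex set is $D\cup\{\infty\}$.

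\begin{lem}\label{lem:sub}
A nonempty set $X\subset D$ is a disc if and only if both $X$ and $D^*\sm X$ are connected. In particular, $D^*\sm\{f\}$ is connected for every $f\in D$, and if $f$ is outer then every component of $D\sm\{f\}$ is a disc.
\end{lem}

\begin{proof}
The first statement is the duality between cycles of a plane graph and minimal edge cuts of its dual. The other two are special cases.
\end{proof}

\begin{lem}\label{lem:grow}
If $X\subsetneq D$ are discs, then there is a plaquette $f\in D\sm X$ adjacent to $X$ such that $X\cup\{f\}$ is a disc.
\end{lem}

\begin{proof}
Among the plaquettes of $D\sm X$ adjacent to $X$, let $f$ be one farthest from $\infty$ in the graph $D^*\sm X$. Suppose that $D^*\sm(X\cup\{f\})$ has a component not containing $\infty$. Since $D^*\sm\{f\}$ is connected, this component contains a plaquette adjacent to $X$. That plaquette is farther from $\infty$ than $f$, a contradiction. Now apply Lemma~\ref{lem:sub}.
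\end{proof}

\begin{lem}\label{lem:split}
If $k\ge1$ is an integer and $|D|\ge3k$, then $D$ can be partitioned into two discs, one of which has area between $k$ and $3k-2$.
\end{lem}

\begin{proof}
Call $X\subset D$ \emph{admissible} if $X$ and $D\sm X$ are discs. By Lemma~\ref{lem:sub}, this means that both sets are connected and both contain an outer plaquette of $D$.

If $f_0$ is outer, then $D\sm\{f_0\}$ has at most three components. Each is admissible, since $D^*\sm\{f_0\}$ is connected, and the largest has area at least $k$. So we may choose a smallest admissible set $X$ with $|X|\ge k$.

By Lemma~\ref{lem:grow}, there is $f\in X$ adjacent to $D\sm X$ such that $(D\sm X)\cup\{f\}$ is a disc. Then $X\sm\{f\}$ has at most three components. Each contains an outer plaquette of $D$ and hence is admissible. By minimality each has area at most $k-1$, so $|X|\le3k-2$.
\end{proof}

\subsection{Exponential bounds and assertion (ii)}

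There are $(2d-2)^n$ ways to make $n$ steps of a monotone ribbon from a fixed edge. The resulting disc determines all choices except the last current edge. Hence $s_n\ge\frac12(2d-2)^n$.

For an upper bound we use the standard exploration (cf.~\cite{DFJ83,JW89}). Fix translation-invariant orders on plaquettes and on edges, and reveal the first plaquette of $D$. At each step take the first edge that lies in exactly one revealed plaquette and has not been declared a boundary edge. Either declare it a boundary edge or reveal its second plaquette, for which there are $2d-3$ possibilities. Thus the number of discs of area $n$ and perimeter $p$ is at most
$$
\binom d2\binom{n-1+p}{p}(2d-3)^{n-1}.
$$
Summing over $p<\eta n$, with $\eta$ small, gives (ii). Summing over $p\le4n$ shows that $\beta:=\limsup s_n^{1/n}$ is finite.

\subsection{Assertion (iii)}

We show that the number of assemblies of area $n$ with $k$ members of areas $n_1,\dots,n_k$, summed over any set of such tuples, is at most
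\begin{equation}\label{eq:assembly}
(6n/k)^{3k}\max\ s_{n_1}\cdots s_{n_k},
\end{equation}
where the maximum is taken over that set.

Choose a rooted spanning tree in the intersection graph of the members. For each member other than the root, choose a vertex shared with its parent. List the members in breadth-first order, with siblings ordered lexicographically by these vertices. The assembly is determined by the following data:
\begin{itemize}
\item the sequence of areas, with at most $(en/k)^k$ choices;
\item the translation classes of the members;
\item the chosen vertex in each child, with at most $\prod4n_i\le(4n/k)^k$ choices;
\item the corresponding vertices in the parents. These form a nondecreasing sequence in a list of at most $4n$ pairs (member, vertex), so there are at most $\binom{4n+k}{k}\le(5en/k)^k$ choices.
\end{itemize}
Since $20e^2<6^3$, this proves \eqref{eq:assembly}.

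For any $\beta_1>\beta$ there is $A\ge1$ with $s_j\le A\beta_1^j$ for all $j$. For $\varepsilon\le1$, the number of assemblies in (iii) is therefore at most $m^2(6/\varepsilon)^{3\varepsilon m}A^{\varepsilon m}\beta_1^m$. Taking $\beta_1<\gamma$ and then $\varepsilon$ small proves (iii).

\subsection{Assertion (i)}

It remains to show that the upper limit $\beta$ is a limit. Suppose that $s_N\le\beta_0^N$ for infinitely many $N$, where $\beta_0<\beta$. Fix a large such $N$, and let $n$ be much larger.

By Lemma~\ref{lem:split}, a disc of area $n$ can be partitioned into discs with areas in $[N,3N)$ and one more disc of area less than $3N$. To a piece of area $N+j$ with $j>0$ we apply the lemma again with $k=\lceil j/3\rceil$. This removes a disc of area between $j/3$ and $j$. After $O(\log N)$ repetitions the piece has area exactly $N$.

So every disc of area $n$ has a partition into at most $\varepsilon_Nn$ discs, where $\varepsilon_N=O(N^{-1}\log N)$, and at least $n/(3N)-1$ of them have area $N$. With $\beta_1$ and $A$ as above, \eqref{eq:assembly} gives
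$$
\beta\ \le\ (6/\varepsilon_N)^{3\varepsilon_N}A^{\varepsilon_N}\,\beta_1^{2/3}\beta_0^{1/3}.
$$
Letting $N\to\infty$ and then $\beta_1\to\beta$ yields a contradiction.\qed

\section{Proof of Proposition~\ref{prop:sites}}\label{sec:sites}

\subsection{Assertion (i)}

For each disc $D$ of area $n$ we fix nested partitions $\Pi_j$, $j\ge1$, of $D$ into discs. If $3\cdot2^j>n$, put $\Pi_j=\{D\}$. Otherwise obtain $\Pi_j$ from $\Pi_{j+1}$ by applying Lemma~\ref{lem:split} with $k=2^j$ until all pieces have area less than $3\cdot2^j$. This takes at most $n2^{-j}$ applications. Hence
$$
|\Pi_j|\ \le\ 1+n2^{1-j}.
$$

For $f\in D$, let $P_j(f)$ be the piece of $\Pi_j$ containing $f$. Let $N_j^s(f)$ be the number of plaquettes of $P_j(f)$ at distance at most $s$ from $f$. This number is nondecreasing in $j$ and bounded by a constant depending only on $s$ and $d$.

Choose $D\in\cF_n$ and then $f\in D$ uniformly at random. By a diagonal argument, pass to a subsequence along which the expectation of $N_j^s(f)$ converges, for all positive integers $j$ and $s$, to a limit $\nu(j,s)$. For each $s$, the sequence $\nu(j,s)$ is nondecreasing and bounded. We may assume that $r$ is an integer. Choose $i$ such that
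$$
\nu(m,r)-\nu(i,r)<\eta/16\qquad\text{for all }m\ge i.
$$
Put $s=3\cdot2^i$, and choose $j\ge i$ such that
$$
\nu(m,s)-\nu(j,s)<\eta/16\qquad\text{for all }m\ge j.
$$
Put $R=3\cdot2^j$.

Now let $\varepsilon>0$ be given, and fix $m\ge j$ with $2^{1-m}<\varepsilon$. For large $n$ we have $|\Pi_m|\le\varepsilon n$. By Markov's inequality, the equalities
\begin{equation}\label{eq:gap}
N_m^r(f)=N_i^r(f),\qquad N_m^s(f)=N_j^s(f)
\end{equation}
both hold with probability at least $1-\eta/8$. Also, $f$ is outer in $D$ with probability at least $\eta/4$.

Suppose that $f$ is outer and satisfies \eqref{eq:gap}. All vertices of $P_i(f)$ lie within distance $s$ of $f$. Hence every vertex of $f$ is an $(r,R)$-site of the disc $P_m(f)$, with $P=P_i(f)$ and $P^+=P_j(f)$.

This event has probability at least $\eta/8$. So for a proportion at least $\eta/16$ of the discs $D$, it holds for at least $\eta n/16$ plaquettes $f$. A vertex belongs to at most $2d$ plaquettes of a disc, and (i) follows with $\theta_0=\eta/(32d)$.

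\subsection{Assertion (ii)}

The sets $P^+$ of the given sites are disjoint. Choose a spanning tree of the adjacency graph of $X$ that contains a spanning tree of each $P^+$, and contract each $P^+$ to a node. Give each node a weight equal to its number of plaquettes, and put $w=H/(4R)$.

Removing a contracted node leaves at most $4R$ branches, each contained in a component of $X\sm P^+$. If the site is not $H$-good, three of these branches have weight greater than $w$.

The edges that have weight greater than $w$ on both sides form a subtree. The node of a site that is not $H$-good has degree at least $3$ in this subtree. The number of such nodes is at most the number of leaves of the subtree. The leaves determine disjoint parts of the tree, each of weight greater than $w$, so there are at most $|X|/w$ of them.\qed

\section{Proof of Proposition~\ref{prop:surgery}}\label{sec:surgery}

We take $x=0$ and put
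$$
L=4M+5,\qquad r_0=(d+1)L,\qquad r=r_0+2d+3.
$$
Let $P$ and $P^+$ witness that the site is $H$-good. Call a component of $X\sm P^+$ \emph{large} if it has more than $H$ plaquettes. There are at most $4R$ components in all. So the plaquettes outside the large components form a connected set of size at most $R(1+4H)$, which lies in $B(0,\rho)$.

It therefore suffices to construct a disc that has the required port, contains the large components, and consists of plaquettes of $X$ and plaquettes lying in $B(0,r+1)$. If there is no large component, a single plaquette at the origin will do. So assume that there are one or two. We first clear a ball, possibly breaking the disc in two, and then join the parts by thin ribbons.

\begin{definition}[Tips]
A disc $Y$ has a \emph{tip} $v$ \emph{at level} $t$ if $v$ is its only vertex in $B(0,t)$, $\|v\|=t$, and $v$ lies on the boundary of $Y$.
\end{definition}

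\subsection{Clearing a ball}

\begin{lem}\label{lem:clear}
One of the following holds.
\begin{itemize}
\item[\rm(a)] Some subdisc of $X$ contains the large components and has a tip at level $r_0$.
\item[\rm(b)] Two subdiscs of $X$ with no common vertex together contain the large components, and each has a tip at level $r$.
\end{itemize}
\end{lem}

\begin{proof}
We start with two observations.

First, let $Y_0\subset Y_1$ be discs such that $Y_1$ has a vertex in $B(0,t)$ and $Y_0$ has none. Then some disc between them has a tip at level $t$. Indeed, enlarge $Y_0$ inside $Y_1$ by Lemma~\ref{lem:grow} until it first meets the ball. The vertices of the last plaquette have norms $j,j+1,j+1,j+2$ for some $j\le t$, and two of them lie outside the ball. So $j=t$, and the vertex of norm $t$ is a tip.

Second, let $A$ be a large component. Let $\hat A$ be the union of $A$ with all components of $X^*\sm A$ that do not contain $\infty$. By Lemma~\ref{lem:sub}, $\hat A$ is a disc, and it is contained in every subdisc of $X$ that contains $A$. The set $P$ is connected, is disjoint from $A$, and contains an outer plaquette. So $P$ is disjoint from $\hat A$, and $\hat A$ has no vertex in $B(0,r)$.

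If there is only one large component, these observations give (a). Suppose that there are two, $A$ and $A'$, and let $Y$ be a smallest subdisc of $X$ containing both. If $Y$ has no vertex in $B(0,r_0)$, we again get (a). So assume that a plaquette $h_0\in Y$ has a vertex in $B(0,r_0)$.

Let $F$ be the set of outer plaquettes of $Y$ that are not in $A\cup A'$. By Lemma~\ref{lem:sub} and the minimality of $Y$, each $f\in F$ separates $A$ from $A'$ in the adjacency graph of $Y$.

\begin{claim}\label{cl:F}
We have $Y\cap P\subset F$.
\end{claim}

Suppose that $h\in(Y\cap P)\sm F$. Let $U$ be the component of $Y\sm(A\cup A'\cup F)$ containing $h$. No plaquette of $U$ is outer in $Y$, so all neighbours of $U$ in $X^*$ lie in $A\cup A'\cup F$.

List $F$ as $f_1,\dots,f_k$ along a shortest path from $A$ to $A'$ in $Y$. The set $U$ is adjacent to at most two terms of the sequence $A,f_1,\dots,f_k,A'$. Indeed, if it were adjacent to two nonconsecutive terms, some $f_i$ could be bypassed. The connected set $P$ contains an outer plaquette of $X$, so it is not contained in $U$. Hence one of the terms adjacent to $U$ is a plaquette $f\in P$. Let $E$ be the other term, or put $E=f$ if there is none.

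In the sphere $X\cup\infty$, the closed set $f\cup E$ contains the frontier of $U$. So it separates the centre of $h$ from the centre of $\infty$. We now use Janiszewski's theorem: if neither of two closed subsets of the sphere separates two given points, and their intersection is connected or empty, then their union does not separate these points.

A single plaquette does not separate the sphere, and two plaquettes have connected or empty intersection. If $E$ is $A$ or $A'$, then $E$ shares no vertex with $P$. In that case $f\cap E=\emptyset$, and $P$ joins $h$ to $\infty$ while avoiding $E$. In every case Janiszewski's theorem gives a contradiction, which proves the claim.

\smallskip
By Claim~\ref{cl:F}, we have $h_0\in F$. So a shortest path from $A$ to $A'$ in $Y$ has the form $\dots,h_{-1},h_0,h_1,\dots$. Along this path the largest norm of a vertex grows by at most $1$ per step. As $r=r_0+2d+3$, the plaquettes $h_{-1},\dots,h_{2d+1}$ exist and lie in $B(0,r)$. Thus they belong to $P$, and hence to $F$.

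Let $Y_1$ be the component of $Y\sm\{h_0\}$ containing $A$, and let $Y_1'$ be the component of $Y\sm\{h_{2d}\}$ containing $A'$. Both are discs by Lemma~\ref{lem:sub}. They contain $h_{-1}$ and $h_{2d+1}$, respectively, and neither contains any of $h_0,\dots,h_{2d}$.

Suppose that $Y_1$ and $Y_1'$ share a vertex. The plaquettes of $Y$ at this vertex form a connected set of size at most $2d$ that joins $Y_1$ to $Y_1'$. This set must contain all of $h_0,\dots,h_{2d}$, which is impossible. So $Y_1$ and $Y_1'$ have no common vertex. Applying the first observation to $\hat A\subset Y_1$ and to $\hat A'\subset Y_1'$, with $t=r$, gives (b).
\end{proof}

\subsection{Advancing and joining tips}

A unit lattice vector $b$ is \emph{inward} at $v$ if $\|v+b\|=\|v\|-1$. Let $Y$ have a tip $v$ at level $t\ge1$, and let $b$ be inward at $v$. Neither of the two boundary edges at $v$ is inward, so at least one of them, say $[v,v+c]$, is perpendicular to $b$. Let $g$ be the plaquette with vertices
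$$
v+c,\qquad v,\qquad w=v+c+b,\qquad z=v+b.
$$
Their norms are $t+1$, $t$, $t$, and $t-1$. Hence $Y\cup\{g\}$ is a disc with tip $z$ at level $t-1$. We say that it is obtained by \emph{advancing} $Y$. Its boundary edges at $z$ have the perpendicular directions $c$ and $-b$.

If $t\ge dL$, some coordinate of $v$ has absolute value at least $L$. Then we can advance $L$ times with the same $b$ and $c$, which adds a straight strip.

\begin{lem}\label{lem:join}
Let $Y$ and $Y'$ be discs with no common vertex and with tips at level $t\ge1$. If $t=1$, assume that both were obtained by advancing. Advance each of them once, and suppose that the results have a common vertex. Then $Y\cup Y'$ can be enlarged to a disc by adding plaquettes lying in $B(0,t+1)$, with all new vertices of norm at most $\max(t,2)$. If $t\ge2$, this disc has a tip at level $t-1$ or $t-2$.
\end{lem}

\begin{proof}
We use the above notation, with primes for $Y'$, and put $Z=Y\cup\{g\}$ and $Z'=Y'\cup\{g'\}$. Comparing norms, we see that the only possible coincidences are $w=v'$, $w'=v$, $w=w'$, and $z=z'$.

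\smallskip
\emph{Case 1: $w=v'$.} (The case $w'=v$ is symmetric.) We discard $g'$. The discs $Z$ and $Y'$ meet only in $v'$. The vector $-c$ is inward at $v'$, so $Y'$ has a boundary edge $[v',v'+a]$ with $a\perp c$. Consider the plaquette with vertices $v'$, $v'+a$, $z$, $z+a$.

The point $z+a$ has norm $t$ and differs from $v'$. It also differs from $v$, since otherwise $a=-b$ and $v'+a=v+c$ would be a common vertex of $Y$ and $Y'$. So $z+a$ is a new vertex. Adding the plaquette to $Z$ gives a disc that meets $Y'$ exactly in $[v',v'+a]$. The union is a disc with tip $z$.

In the remaining cases we assume that $w\ne v'$ and $w'\ne v$.

\smallskip
\emph{Case 2: $w=w'$ and $z=z'$.} The discs $Z$ and $Z'$ meet exactly in the boundary edge $[w,z]$. Their union is a disc with tip $z$.

\smallskip
\emph{Case 3: $w=w'$ and $z\ne z'$.} The vectors $-c$ and $-c'$ are distinct and inward at $w$, so they are perpendicular. Add to $Z\cup Z'$ the plaquette with vertices $w$, $z$, $z'$, $w-c-c'$. The last vertex has norm $t-2$, so it is new. The result is a disc with this vertex as its tip.

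\smallskip
\emph{Case 4: $w\ne w'$ and $z=z'\ne0$.} Advance $Z$ and $Z'$ once more, using the same inward vector $a$ at $z$. They are advanced along different edges, since they share only $z$. So the resulting discs meet exactly in the boundary edge $[z,z+a]$. Their union is a disc with tip $z+a$.

\smallskip
\emph{Case 5: $w\ne w'$ and $z=z'=0$.} Here $t=1$, $w=c$, $w'=c'$, and $v,w,v',w'$ are distinct unit vectors. Since $Y$ was obtained by advancing, its vertices of norm $2$ are $v+w$ and $v+a$ for some $a\perp w$. The same holds for $Y'$ with primes.

If $w\perp w'$, put $p=w$. Otherwise $w'=-w$, and we put $p=v$. In both cases $p\perp w'$. A lattice point of norm $2$ is a sum of two unit vectors in only one way, so $p+w'$ is not a vertex of $Z\cup Z'$. Adding the plaquette with vertices $0$, $p$, $w'$, $p+w'$ gives a disc.
\end{proof}

\subsection{Finding a port}

Suppose first that we have a single disc with a tip $v$ at a level $t$ with $dL\le t\le r$. Add a straight strip of length $L$, and put $p=v+(M+1)b$. All vertices within distance $M$ of $p$ have norm less than $t$, so they lie on the strip. As $d\ge3$, there is a unit lattice vector $a$ perpendicular to $b$ and $c$, and there is a motion $\sigma$ with
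\begin{equation}\label{eq:port}
\sigma(0)=p,\qquad\sigma(e_1)=p+a,\qquad\sigma(e_2)=p+b.
\end{equation}
This motion is an $M$-port. That settles alternative (a) of Lemma~\ref{lem:clear}.

In alternative (b), advance both discs simultaneously along straight strips for $L$ steps. If they collide during these steps, Lemma~\ref{lem:join}, applied at the first collision, gives a single disc with a tip at level at least $r-L-1\ge dL$. Then the preceding paragraph applies.

Otherwise, continue to advance both discs in any way. They collide at the origin at the latest, and we join them at the first collision by Lemma~\ref{lem:join}. In the resulting disc, every vertex whose norm is strictly between $r-L$ and $r$ lies on one of the two straight strips.

Let $v$ and $v'$ be the tips at level $r$, and put $p_j=v+jb$ and $p_j'=v'+jb'$. Let $j$ be $M+1$ or $3M+4$. Then $[p_j,p_j+b]$ is a boundary edge, and all vertices within distance $M$ of $p_j$ lie on the two strips. Take $a$ perpendicular to $b$ and $c$. The function $y\mapsto\langle y-p_j,a\rangle$ vanishes on the first strip.

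If $b'=b$, this function takes at most two values on the vertices of the second strip, and they are consecutive integers. After replacing $a$ by $-a$ if necessary, neither value is positive. Then \eqref{eq:port}, with $p=p_j$, defines an $M$-port.

Now let $b'\ne b$. If a vertex of the second strip lies within distance $M$ of $p_j$, then its norm is within $M$ of $r-j$. So it lies within distance $M+2$ of $p_j'$, and $\|p_j-p_j'\|\le2M+2$. This cannot happen for both values of $j$, because the two vectors $p_j-p_j'$ differ by $(2M+3)(b-b')$, which has norm $4M+6$. So for one of these values, \eqref{eq:port} with $p=p_j$ defines an $M$-port.\qed

\section{Proofs of Corollaries~\ref{cor:knots} and~\ref{cor:ratio}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
By a theorem of Boege, Hinojosa, and Verjovsky \cite[Theorem~3.1]{BHV11}, every smooth $2$-knot in $\R^4$ is ambient isotopic to a sphere $S$ made of plaquettes. At the lexicographically least vertex of $S$, all edges have positive directions, and the link is a cycle of length at least $3$. So some plaquette $f$ at this vertex lies in the hyperplane where $x_1$ is minimal on $S$. After a motion, we have $S\subset\{x_1\ge3\}$ and $f=\{3\}\times[0,1]^2\times\{0\}$.

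Remove $f$ from $S$. Add the tube $[1,3]\times\partial([0,1]^2)\times\{0\}$ and the plaquette $[0,1]^2\times\{(0,0)\}$. The result is a plug $G$. Let $\Lambda$ be a box whose faces lie at half-integer coordinates, which has a face in $\{x_1=3/2\}$, and which contains $S$ in its interior. Put $Q=\Lambda\cap\Z^4$.

Capping $G\cap\Lambda$ with a flat square gives the sphere obtained from $S$ by pushing $f$ across the $3$-cell $[3/2,3]\times[0,1]^2\times\{0\}$. This sphere has type $K$. A plaquette meets $\Lambda$ exactly when it has a vertex in $Q$. So an occurrence of $(G,Q)$ at $\sigma$ gives the local knot $K$ in $\sigma\Lambda$. Each box $\sigma\Lambda$ meets $\sigma'\Lambda$ for only boundedly many motions $\sigma'$, and the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
We follow Kesten's argument \cite{Ke63}; see also \cite{Ma99}. Work in the plane spanned by $e_1$ and $e_2$, and put $Q=\{1,2,3\}\times\{0,1\}$. Consider the patterns $([0,2]\times[0,1],Q)$ and $([0,3]\times[0,1],Q)$. Let $u(D)$ and $v(D)$ be the numbers of their occurrences in $D$. Both are $O(|D|)$.

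Adding the last plaquette of the strip is a bijection from discs of area $n$ with a marked occurrence of the first pattern to discs of area $n+1$ with a marked occurrence of the second. It changes $u$ and $v$ by $O(1)$.

Take $\alpha$ from Theorem~\ref{thm:main} that works for both patterns. Let $\mathcal T_n$ be the set of discs of area $n$ with $u,v\ge\alpha n/2$. On $\mathcal T_n$, the function $\xi=u/v$ is bounded above and below by positive constants.

Give each disc of area $n+1$ unit mass, and divide this mass equally among its $v$ predecessors under the bijection. All but an exponentially small proportion of the mass arrives in $\mathcal T_n$, and $D\in\mathcal T_n$ receives $\xi(D)+O(1/n)$. If we start from area $n+2$ and make two such steps, then $D$ receives $\xi(D)^2+O(1/n)$. Writing $\varphi_n=s_{n+1}/s_n$ and averaging over $\mathcal T_n$, we obtain
$$
\varphi_n=\mathbb E\,\xi+O(1/n),\qquad\varphi_n\varphi_{n+1}=\mathbb E\,\xi^2+O(1/n).
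$$
Since $\mathbb E\,\xi^2\ge(\mathbb E\,\xi)^2$, it follows that $\varphi_{n+1}\ge\varphi_n-O(1/n)$.

Suppose that $\varphi_n\ge\beta+\varepsilon$ for infinitely many $n$. Then for some $\kappa>0$ and all large such $n$, we have $\varphi_j\ge\beta+\varepsilon/2$ whenever $n\le j\le(1+\kappa)n$. This contradicts $s_n^{1/n}\to\beta$. The inequality $\varphi_n\le\beta-\varepsilon$ is excluded in the same way, using $(1-\kappa)n\le j\le n$. Hence $\varphi_n\to\beta$.
\end{proof}

\end{document}
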